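\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Teo}{Theorem}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Corollary}[Teo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ninf}{n_\infty}
\newcommand{\cinf}{c_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathsf Q}
\newcommand{\dd}{\mathsf d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Exact rates for the Keller-Segel model]{A sharp entropy and exact rates of convergence for the subcritical Keller-Segel model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

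\begin{abstract}
We determine how fast a solution of the planar parabolic-elliptic Keller-Segel system with mass $M<8\pi$ approaches the self-similar solution. We first exhibit a relative entropy, built on the self-similar profile, which decays at the sharp rate with constant one, for all subcritical masses and without symmetry. We then prove that, for every initial measure and at every time, the $L^p$ distance to the self-similar solution is bounded from above and from below by an explicit truncated moment of the datum, up to constants which depend only on $M$. As a consequence, the weighted $L^2$ estimate of J.F.~Campos and J.~Dolbeault holds without their comparison hypothesis, it is linear in the initial distance, and its rate doubles for all centered data.
\end{abstract}

\maketitle

\section{Introduction}

Let $u_0$ be a nonnegative measure on $\R^2$ with mass $M\in(0,8\pi)$. We study the Keller-Segel system
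\begin{equation}\label{KS}
\partial_tu=\Delta u-\nabla\cdot(u\,\nabla v)\,,\quad\nabla v=\nabla G*u\,,\quad u(0)=u_0\,,\qquad G(x):=-\frac1{2\pi}\log|x|\,.
\end{equation}
It has a unique global solution, whose properties are recalled in Section~\ref{Sec:Uniform}. In the self-similar variables
\begin{equation}\label{Scaling}
u(t,x)=R^{-2}\,n\big(\tau,R^{-1}x\big)\,,\quad R=\sqrt{R_0^2+2t}\,,\quad\tau=\log R\,,
\end{equation}
the system becomes
\begin{equation}\label{RKS}
\partial_\tau n=\Delta n+\nabla\cdot(n\,x)-\nabla\cdot(n\,\nabla c)\,,\quad\nabla c=\nabla G*n\,.
\end{equation}
If $R_0=1$, then $\tau\ge0$ and $n$ has initial datum $n_0=u_0$. If $R_0=0$, then $\tau$ ranges over $\R$. According to \cite{BKLN,BDP}, \eqref{RKS} has a unique stationary solution of mass $M$,
\begin{equation}\label{Stat}
\ninf=M\,\frac{e^{\cinf-|x|^2/2}}{\int e^{\cinf-|x|^2/2}\,dx}\,,\quad\cinf=G*\ninf\,.
\end{equation}
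It is smooth, radial, and has Gaussian decay. The function $U(t,x):=(2t)^{-1}\,\ninf(x/\sqrt{2t})$ solves~\eqref{KS} with datum $M\delta_0$.

Convergence of $n$ to $\ninf$ was established in \cite{BDP} for data with finite entropy and second moment, and later for integrable data and for measures, without a rate: see \cite{Nagai,BM,HY,BC}. An exponential rate was found in \cite{BDEF} for small masses. For all $M<8\pi$, J.F.~Campos and J.~Dolbeault proved in \cite[Theorem~1]{CD} that $\int|n-\ninf|^2\,\ninf^{-1}\,dx=O(e^{-2\tau})$, provided that $n_0\in L^2(\ninf^{-1}dx)$ and that $n_0$ is less concentrated, in the sense of rearrangements, than a stationary solution of larger mass. G.~Ega\~na and S.~Mischler \cite[Theorem~1.5]{EM} obtained $\|n-\ninf\|_{4/3}=O(e^{-\tau})$ for data with finite entropy and a finite moment of order larger than $3$, with a non-explicit constant depending on these quantities. With only a second moment, their rate is not optimal. This is the best general result that we know of; see also the recent survey \cite{BC}. For radial data, V.~Calvez and J.A.~Carrillo \cite{CC} proved that $e^\tau\,W_2(n,\ninf)$ is nonincreasing, where $W_2$ is the quadratic Wasserstein distance.

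Our first result is stated in the framework of \cite{CD}.

\begin{Teo}\label{Thm:L2}
For any $M\in(0,8\pi)$ there is a constant $C=C(M)$ such that, for any nonnegative $n_0\in L^2(\ninf^{-1}dx)$ of mass $M$, the solution of \eqref{RKS} satisfies
\[
\int\frac{|n(\tau)-\ninf|^2}\ninf\,dx\le C\left(e^{-2\tau}\,\Big|\int x\,n_0\,dx\Big|^2+e^{-4\tau}\int\frac{|n_0-\ninf|^2}\ninf\,dx\right)\quad\forall\,\tau\ge0\,.
\]
\end{Teo}

By the Cauchy-Schwarz inequality, the right hand side is at most $C\,e^{-2\tau}\int|n_0-\ninf|^2\,\ninf^{-1}dx$. Translates and dilates of $\ninf$ show that both exponents are optimal. The rate $e^{-4\tau}$ was obtained in \cite{CD} for radial solutions. Here it holds for all centered ones.

Theorem~\ref{Thm:L2} is a consequence of two results of wider scope. The first one is a global estimate with optimal constant. Such an estimate is false for the free energy (Remark~\ref{Rem:Free}), so we use another functional. Write $\ninf(x)=N(|x|^2/2)$, let $a:=N(0)$ and $b:=(2+a)/4$, and extend $N$ by
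\[
N(\sigma):=a\,(1+b\,\sigma)^{-2}\quad\text{if}\quad-1/b<\sigma<0\,.
\]
Then $N$ is a decreasing bijection from $(-1/b,\infty)$ onto $(0,\infty)$. With the convex function $\Phi(z):=-\int_0^zN^{-1}(s)\,ds$, where $N^{-1}$ is the inverse function, we define
\[
\HH[n]:=\int\big(\Phi(n)-\Phi(\ninf)-\Phi'(\ninf)\,(n-\ninf)\big)\,dx=\int\Big(\Phi(n)-\Phi(\ninf)+\frac{|x|^2}2\,(n-\ninf)\Big)dx\,.
\]
Since $\Phi(z)\le z/b$, $\HH$ is finite on all densities with finite second moment.

\begin{Teo}\label{Thm:Entropy}
Let $M\in(0,8\pi)$. For any nonnegative $n_0\in L^1((1+|x|^2)\,dx)$ of mass $M$, the solution of \eqref{RKS} satisfies
\[
\HH[n(\tau)]\le e^{-2\tau}\,\HH[n_0]\quad\forall\,\tau\ge0\,,
\]
with equality if $n_0$ is a translate of $\ninf$. For any measure $u_0\ge0$ of mass $M$ with finite second moment, the solution of \eqref{KS} satisfies
\begin{equation}\label{Explicit}
W_2\big(u(t),U(t)\big)^2\le\int|x|^2\,du_0\quad\text{and}\quad\|u(t)-U(t)\|_1^2\le\frac{4\pi a}t\int|x|^2\,du_0\quad\forall\,t>0\,.
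\end{equation}
\end{Teo}

Here $W_2$ is defined with couplings of mass $M$, and the first inequality in \eqref{Explicit} is an equality if $u_0$ is a Dirac mass. The model for $\HH$ is the second Lyapunov functional found by A.~Blanchet, E.~Carlen and J.A.~Carrillo \cite{BCC} at $M=8\pi$, for which $\Phi(z)$ is a multiple of $-\sqrt z$. Functionals of this form, adapted to a radial profile, also appear in Arnold's stability method for planar vortices: see \cite{GS}.

The second result gives the exact order of convergence, with no assumption on the datum. Let
\[
\omega(R):=\int\min\Big\{1,\frac{|x|^2}{R^2}\Big\}\,du_0+\frac1R\,\Big|\int_{|x|\le R}x\,du_0\Big|\,.
\]

\begin{Teo}\label{Thm:Exact}
For any $M\in(0,8\pi)$ there is a constant $C=C(M)$ such that, for any measure $u_0\ge0$ of mass $M$, the solution of \eqref{KS} satisfies
\[
C^{-1}\,\omega(\sqrt{2t})\le t^{1-\frac1p}\,\|u(t)-U(t)\|_p\le C\,\omega(\sqrt{2t})\quad\forall\,t>0\,,\quad\forall\,p\in[1,\infty]\,.
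\]
\end{Teo}

For instance, a finite first moment is enough for the rate $t^{-1/2}$, which is the rate of \cite{CD,EM}. For $\gamma\in(0,1)$, the rate $t^{-\gamma/2}$ holds if and only if $u_0(\{|x|>R\})=O(R^{-\gamma})$. The rate $t^{-1}$ holds if and only if $u_0$ is centered and has a finite second moment, and no solution other than $U$ converges to $U$ faster.

\medskip Section~\ref{Sec:Uniform} contains estimates which depend only on the mass. Theorem~\ref{Thm:Entropy} is proved in Section~\ref{Sec:Entropy} by mass transport. In Section~\ref{Sec:Linear} we show that the linearized flow decays faster than $e^{-2\tau}$ away from the modes due to the invariances. Theorems~\ref{Thm:Exact} and~\ref{Thm:L2} are deduced by duality in Section~\ref{Sec:Large}. Throughout the paper, $C$ denotes positive constants which depend only on $M$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

\section{Uniform estimates}\label{Sec:Uniform}

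By a solution of \eqref{KS} we mean a nonnegative classical solution on $(0,\infty)\times\R^2$, continuous in $t>0$ with values in $W^{j,1}\cap W^{j,\infty}$ for all $j$, such that $u(t)\to u_0$ narrowly as $t\to0$. It exists by \cite{BM,Wei}; see also \cite{BC}. It is positive and has mass $M$. By Lemma~\ref{Lem:Bounds} below it is a mild solution in the sense of \cite{BM}, so that it is unique, and it belongs to $C([0,\infty);L^1)$ if $u_0\in L^1$. The free energy solutions of \cite{BDP} are of this type by \cite{EM}.

For $\psi\in C^2_b$, a symmetrization of the nonlinear term gives
\begin{equation}\label{Weak}
\frac d{dt}\int\psi\,u=\int\Delta\psi\,u+\frac12\iint K_\psi\,u\otimes u\,,\quad K_\psi(x,y):=\nabla G(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)\,.
\end{equation}
Since $|K_\psi|\le\frac1{2\pi}\|D^2\psi\|_\infty$, this derivative is bounded by $C\,\|D^2\psi\|_\infty$. We fix once for all a function $\psi_0\in C^\infty_b$ which is equal to $|x|^2$ in the unit ball and takes values in $[1,2]$ outside. If $u_0$ has a finite second moment, then \eqref{Weak} with $\psi=L^2\psi_0(\cdot/L)$ and $L\to\infty$ yields
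\begin{equation}\label{Virial}
\int|x|^2\,u(t)=\int|x|^2\,du_0+\Big(4M-\frac{M^2}{2\pi}\Big)\,t\,.
\end{equation}

\begin{Lemma}\label{Lem:Bounds}
For all $t>0$ we have $\|u(t)\|_\infty\le C/t$, $\|\nabla v(t)\|_\infty\le C/\sqrt t$ and $u(t)\le C\,e^{\frac32t\Delta}u_0$.
\end{Lemma}

\begin{proof}
For the first two bounds we use the monotonicity formula of \cite{Wei,HY}. By shifting the initial time, we may assume that $u$ is smooth and bounded up to $t=0$. If $\Gamma_s$ is a translate of the heat kernel at time $s$, then $K_{\Gamma_s}(x,y)\le(\Gamma_s(x)+\Gamma_s(y))/(8\pi s)$, because $\Gamma_s$ is radially decreasing about its center. By \eqref{Weak}, $s\mapsto s^{M/8\pi}\int\Gamma_s\,u(t-s)$ is nondecreasing, so that
\[
t\,\|e^{s\Delta}u(t-s)\|_\infty\le C\,(t/s)^{M/8\pi}\quad\forall\,s\in(0,t)\,.
\]
Let $A:=\max\{1,\sup_{t\le t_1}t\,\|u(t)\|_\infty\}$ and recall that $\|\nabla v\|_\infty\le C\,\|u\|_\infty^{1/2}$. Duhamel's formula on $(t-s,t)$ with $s=\eps\,t/A$ and $\eps\le1/2$ gives $A\le1+C\,(A/\eps)^{M/8\pi}+C\sqrt\eps\,A$. Taking $\eps$ small and using $M<8\pi$, we get $A\le C$.

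For the third bound we can take $t=1$, by scaling. Let $\eps\in(0,1/4)$ and let $g_y$ be the solution of $\partial_tg=\Delta g-\nabla\cdot(g\,\nabla v)$ with $g(\eps)=\delta_y$. Since $\|\nabla v\|_\infty\le C/\sqrt t$, Gronwall's lemma gives $\int e^{\xi\cdot(x-y)}g_y(t,x)\,dx\le e^{|\xi|^2+C|\xi|}$ for all $t\in(\eps,1]$ and $\xi\in\R^2$. The drift is bounded for $t\ge1/2$. Hence the local $L^1$-$L^\infty$ parabolic estimate and the choice $\xi=(x-y)/2$ show that
\[
g_y(1,x)\le C\int_{1/2}^1\int_{B(x,1)}g_y\le C\,e^{-\frac14|x-y|^2+C|x-y|}\le C\,e^{-\frac16|x-y|^2}\,.
\]
We conclude by letting $\eps\to0$ in $u(1,x)=\int g_y(1,x)\,u(\eps,y)\,dy$.
\end{proof}

By parabolic regularity, $u$ is then bounded in $W^{j,1}\cap W^{j,\infty}$ on compact subsets of $(0,\infty)$, independently of $u_0$. We also need a smoothing estimate for differences.

\begin{Lemma}\label{Lem:Smooth}
Let $R_0=0$ and $w:=n-\ninf$. Then $\|\nabla w(\tau)\|_1+\|w(\tau)\|_\infty\le C\,\|w(\tau-1)\|_1$ for all $\tau\in\R$.
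\end{Lemma}

\begin{proof}
By scaling, it is enough to estimate $z:=u-U$ at time $e^2$ in terms of $\|z(1)\|_1$. We have $\partial_tz=\Delta z-\nabla\cdot J$ with $J=z\,\nabla v+U\,\nabla G*z$. Since $\nabla G\in L^1+L^\infty$, Lemma~\ref{Lem:Bounds} shows that, for $t\in[1,e^2]$ and $q\in[1,\infty]$,
\[
\|J\|_q\le C\,(\|z\|_1+\|z\|_q)\quad\text{and}\quad\|\nabla\cdot J\|_1\le C\,(\|z\|_1+\|\nabla z\|_1)\,.
\]
We apply Duhamel's formula and Gronwall's lemma with kernel $(t-s)^{-1/2}$. This gives first $\|z(t)\|_1\le C\,\|z(1)\|_1$, and then $\|\nabla z(t)\|_1+\|z(t)\|_2\le C\,(t-1)^{-1/2}\,\|z(1)\|_1$. Starting again from $t=2$, we get $\|z(e^2)\|_\infty\le C\,(\|z(2)\|_2+\|z(1)\|_1)$.
\end{proof}

\section{An entropy adapted to the stationary solution}\label{Sec:Entropy}

The point of $\HH$ is that its derivative along the flow is a local functional. We shall see that the sign of this functional is governed by a convexity property of $N$.

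\subsection{The profile}
For $\sigma>-1/b$, let
\[
m(\sigma):=\int_0^\sigma N(s)\,ds\,,\quad\rho:=-N'\,,\quad k:=\rho/N\,,\quad h:=1/k\,.
\]
Functions of $\sigma$ are regarded as functions on $\R^2$ through $\sigma=|x|^2/2$, unless another argument is specified. Since $\nabla\cinf=-\frac m{2\sigma}\,x$, Equation~\eqref{Stat} means that
\begin{equation}\label{ODE}
\sigma\,k=\beta:=\sigma+\frac m2\quad\forall\,\sigma\ge0\,.
\end{equation}
In particular $k(0)=2b$, so that $N$ is of class $C^1$ across $\sigma=0$.

\begin{Lemma}\label{Lem:Profile}
On $(0,\infty)$ we have $0<h'<1/2$, and $h'\to0$ at infinity. On $(-1/b,\infty)$, the functions $k$ and $\rho$ are decreasing, $k>1$, the function $N^{-1/2}$ is convex, and
\begin{equation}\label{Super}
(2\sigma+m)\,N\ge2\sigma\rho\,.
\end{equation}
\end{Lemma}

In this statement and below, $N^{-1/2}$ stands for $1/\sqrt N$.

\begin{proof}
For $\sigma>0$ we have $h=\sigma/\beta$, and so $h'=(m-\sigma N)/(2\beta^2)$. Now $(m-\sigma N)'=\beta N$ and $(\beta^2)'=\beta\,(2+N)$. Hence $0<m-\sigma N<\beta^2$, which proves the claims on $h'$ because $m$ is bounded. It follows that
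\[
(N^{-1/2})''=\tfrac12\,N^{-1/2}\,k^2\,\big(\tfrac12-h'\big)>0\,,
\]
while \eqref{Super} is an equality by \eqref{ODE}. For $\sigma<0$, $N^{-1/2}$ is affine and
\[
k=\frac{1+a/2}{1+b\,\sigma}\ge1+\frac a{2\,(1+b\,\sigma)}=1+\frac m{2\sigma}\,,
\]
which is \eqref{Super}. The remaining claims follow at once.
\end{proof}

Let $P(z):=z\,\Phi'(z)-\Phi(z)$. From $\Phi'(N(\sigma))=-\sigma$ we deduce that
\begin{equation}\label{Pressure}
\Phi''(N)=\frac1\rho\,,\quad P'(N)=h\in(0,1)\,,\quad P(N)=\frac M{2\pi}-m\,.
\end{equation}

We shall use the following facts on mass transport: see \cite[Chapters~2 and~4]{Villani}. Let $n_1>0$ and $n_2\ge0$ be densities of equal mass with finite second moments. There is a convex function $\phi$ on $\R^2$ such that $T=\nabla\phi$ pushes $n_1$ forward to $n_2$, and $W_2(n_1,n_2)^2=\int|T-x|^2n_1$. If $D^2\phi$ is the Hessian in the sense of Alexandrov, then $n_1=n_2(T)\det D^2\phi$ almost everywhere. Moreover $\operatorname{tr}D^2\phi$ is bounded from above by the distributional divergence of $T$.

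\begin{Lemma}\label{Lem:Compare}
For any density $n$ of mass $M$ with finite second moment,
\[
W_2(n,\ninf)^2\le2\,\HH[n]\,,\quad\|n-\ninf\|_1^2\le16\pi a\,\HH[n]\,,\quad\HH[n]\le\int\frac{|n-\ninf|^2}\ninf\,.
\]
\end{Lemma}

\begin{proof}
The first inequality is the generalized Talagrand inequality of \cite{CGH}, whose proof we recall. At $z=N(\sigma)$ we have $\sqrt z\,P'(z)=1/(2\,(N^{-1/2})'(\sigma))$, which is nondecreasing in $z$. Hence $P\le2z\,P'$, and $\lambda\mapsto\lambda^2\Phi(z/\lambda^2)$ is convex and nonincreasing. If $T=\nabla\phi$ pushes $\ninf$ forward to $n$, we get from $2\sqrt{\det D^2\phi}\le\operatorname{tr}D^2\phi$ and $\nabla P(\ninf)=-x\,\ninf$ that
\[
\int\big(\Phi(n)-\Phi(\ninf)\big)\ge-\int P(\ninf)\,(\operatorname{tr}D^2\phi-2)\ge-\int x\cdot(T-x)\,\ninf\,.
\]
Adding $\frac12\int(|T|^2-|x|^2)\,\ninf$ gives the result.

Since $\Phi''$ is decreasing, $2\,\HH[n]\ge\int(\ninf-n)_+^2/\rho$. The second inequality follows from $\|n-\ninf\|_1=2\int(\ninf-n)_+$, $\int\rho\,dx=2\pi a$ and the Cauchy-Schwarz inequality. Finally $\Phi''(z)\le1/z$, so that $\HH[n]\le\int n\log(n/\ninf)\le\int|n-\ninf|^2/\ninf$.
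\end{proof}

\subsection{A Gagliardo-Nirenberg type inequality}
The next result is an infinitesimal form of the Borell-Brascamp-Lieb inequality, in the spirit of \cite{BCFGG}. We give a direct proof by the method of \cite{CNV}.

\begin{Prop}\label{Prop:GN}
Let $n\in C^1(\R^2)$ be positive and bounded, with mass $M$ and finite second moment, and define $\theta$ by $n=N(\theta)$. Then
\[
\int\rho(\theta)\,\big(|\nabla\theta|^2+2\,\theta\big)\,dx\ge4M\,.
\]
\end{Prop}

\begin{proof}
We have $\rho(\theta)\le\mathrm{const}\cdot n$ because $n$ is bounded, and $n\,\theta=-P(n)-\Phi(n)$ is integrable. We may assume that $\int\rho(\theta)\,|\nabla\theta|^2<\infty$. Let $T=\nabla\phi$ push $n$ forward to $\ninf$, and let $\zeta:=|T|^2/2$, so that $\det D^2\phi=N(\theta)/N(\zeta)$. The graph of $N^{-1/2}$ lies above its tangent at $\theta$, and therefore
\[
n\operatorname{tr}D^2\phi\ge2\,N(\theta)^{3/2}\,N(\zeta)^{-1/2}\ge2\,n+\rho(\theta)\,(\zeta-\theta)\,.
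\]
Since $n\,|T|$ and $|\nabla n|\,|T|$ are integrable, an integration by parts gives
\[
2M+\int\rho(\theta)\,(\zeta-\theta)\le-\int\nabla n\cdot T=\int\rho(\theta)\,\nabla\theta\cdot T\le\int\rho(\theta)\,\big(\tfrac12\,|\nabla\theta|^2+\zeta\big)\,.
\]
The terms involving $\zeta$ are finite and cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Entropy}}
Let $u_0$ have a finite second moment and let $n$ be given by \eqref{Scaling}. For $t>0$ we have
\begin{equation}\label{dPhi}
\frac d{d\tau}\int\Phi(n)=-\int\Phi''(n)\,|\nabla n|^2+\int(n+2)\,P(n)\,.
\end{equation}
To justify this identity, replace $\Phi$ by $\Phi(\cdot+\eps)-\Phi(\eps)$, which is of class $C^2$ on $[0,\infty)$, and integrate in time. All terms pass to the limit $\eps\to0$ by monotone convergence, because $\Phi''$ is decreasing.

With $n=N(\theta)$, we have $\Phi''(n)\,|\nabla n|^2=\rho(\theta)\,|\nabla\theta|^2$ and $P(n)+\Phi(n)=-n\,\theta$. Using successively \eqref{Pressure}, \eqref{Super} and Proposition~\ref{Prop:GN}, we find that
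\begin{align*}
\Big(\frac d{d\tau}+2\Big)\int\Phi(n)&=-\int\rho(\theta)\,|\nabla\theta|^2+\int N(\theta)\,\Big(\frac M{2\pi}-m(\theta)-2\,\theta\Big)\\
&\le\frac{M^2}{2\pi}-\int\rho(\theta)\,\big(|\nabla\theta|^2+2\,\theta\big)\le\frac{M^2}{2\pi}-4M\,.
\end{align*}
Both inequalities are equalities if $n=\ninf$, so the last constant is $2\int\Phi(\ninf)$. On the other hand, $e^{2\tau}\int|x|^2\,(n-\ninf)$ is constant by \eqref{Virial}. Hence \emph{$e^{2\tau}\,\HH[n(\tau)]$ is nonincreasing.}

If $R_0=1$ and $n_0\in L^1$, then $\limsup_{\tau\to0}\HH[n(\tau)]\le\HH[n_0]$ by Fatou's lemma applied to $n/b-\Phi(n)$. This proves the first statement. Equality holds for the solution $\ninf(x-e^{-\tau}x_0)$, whose entropy is $\frac M2\,e^{-2\tau}|x_0|^2$.

If $R_0=0$, then $e^{2\tau}\,\HH[n(\tau)]\le C\,e^{2\tau}+\frac12\int|x|^2\,du_0$. Letting $\tau\to-\infty$, we deduce from the monotonicity that $\HH[n(\tau)]\le\frac1{4t}\int|x|^2\,du_0$ for all $t>0$. Then \eqref{Explicit} follows from Lemma~\ref{Lem:Compare}.\qed

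\begin{Rem}\label{Rem:Free}
The free energy $F[n]:=\int n\,(\log n+\frac12|x|^2-\frac12c)$ is dissipated at the rate $I[n]:=\int n\,|\nabla\log n+x-\nabla c|^2$. The inequality $I[n]\ge2\,(F[n]-F[\ninf])$, which is suggested by the spectral gap of \cite{CD}, fails for every $M>0$. Indeed,
\[
I[n]-2\,F[n]=\int n\,|\nabla\log n-\nabla c|^2-2\int n\log n+\int n\,c-4M+\frac{M^2}{2\pi}\,.
\]
For $n=\frac12\,(\ninf(\cdot-y)+\ninf(\cdot+y))$ and $|y|\to\infty$, all terms on the right hand side remain bounded, except for $\int n\,c\sim-\frac{M^2}{4\pi}\log|y|$.
\end{Rem}

\section{Decay estimates for the linearized operator}\label{Sec:Linear}

By \eqref{Weak}, the adjoint of the linearization of \eqref{RKS} at $\ninf$ is
\[
\A\varphi:=\Delta\varphi-x\cdot\nabla\varphi+\B\varphi\,,\quad\B\varphi(x):=\int K_\varphi(x,y)\,\ninf(y)\,dy\,.
\]
Equivalently,
\begin{equation}\label{Adjoint}
\A\varphi=\Delta\varphi-k\,x\cdot\nabla\varphi+\mathcal K\varphi\,,\quad\mathcal K\varphi(x):=-\int\nabla G(x-y)\cdot\nabla\varphi(y)\,\ninf(y)\,dy\,.
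\end{equation}
The operator $\B$ maps $E:=\operatorname{span}\{1,x_1,x_2,|x|^2\}$ into the constants. Hence $E$ is invariant under $\A$, and it carries the eigenvalues $0$, $-1$ and $-2$ identified in \cite{CD}. We need to know that all other modes decay strictly faster than $e^{-2s}$, and we need estimates in uniform norms.

Let $\mathsf S_s$ be the Ornstein-Uhlenbeck semigroup, generated by $\Delta-x\cdot\nabla$. Since $\B$ is bounded from $C_b^{j+1}$ to $C_b^j$, for any $\varphi_0\in C_b^\infty$ the equation
\begin{equation}\label{Duhamel}
\varphi(s)=\mathsf S_s\varphi_0+\int_0^s\mathsf S_{s-r}\,\B\varphi(r)\,dr
\end{equation}
has a unique solution which is locally bounded in $s\ge0$ with values in each $C_b^j$. It is smooth and solves $\partial_s\varphi=\A\varphi$.

\subsection{A spectral gap beyond the invariances}
Let $V:=-\rho'/\rho=k\,(1+h')$, which is bounded and larger than $1$ on $[0,\infty)$. From $\sigma V=\beta+1-h\,\beta'$ and $h\,\beta''=-N/2$ we get
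\[
2\,(\sigma V)'=(1-h')\,(2+N)+N\ge\max\{1+N,\,2\,(1-h')\}\,.
\]
By Lemma~\ref{Lem:Profile}, the infimum of this function is larger than $1$.

We use two standard tools for the weights $q=N$ and $q=\rho$. First, $-x\cdot\nabla q\ge|x|^2q$, so that an integration by parts gives $\int|x|^2f^2q\le4\int(f^2+|\nabla f|^2)\,q$. Hence $H^1(q\,dx)$ is compactly embedded in $L^2(q\,dx)$. Second, let $\nu_q$ be the probability measure on $(0,\infty)$ proportional to $\sigma\,q\,d\sigma$. The Brascamp-Lieb inequality \cite{BL} bounds the variance of $g$ with respect to a probability $e^{-\mathcal V(r)}dr$, with $\mathcal V''>0$, by the mean of $|dg/dr|^2/\mathcal V''$. With $r=\log\sigma$, it shows that
\begin{equation}\label{BL}
\int_0^\infty2\sigma\,|g'|^2\,d\nu_q\ge\lambda_q\Var_{\nu_q}(g)\,,\quad\lambda_q:=2\inf\,(-\sigma q'/q)'\,.
\end{equation}
Here $\lambda_N=2\inf\beta'=2$ and $\lambda_\rho=2\inf\,(\sigma V)'>1$.

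Given a function $\varphi$ with polynomial growth, let $\bar\varphi(\sigma)$ be its angular average, and let $\varphi^\perp$ be its projection in $L^2(\rho\,dx)$ onto the orthogonal complement of $x_1$, $x_2$ and all radial functions. The seminorm defined by
\[
\sn\varphi^2:=\Var_{\nu_N}(\bar\varphi\,')+\int|\varphi^\perp|^2\,\rho\,dx
\]
vanishes exactly on $E$.

\begin{Prop}\label{Prop:Gap}
There is $\lambda=\lambda(M)\in(2,5/2)$ such that $\sn{\varphi(s)}\le e^{-\lambda s}\,\sn{\varphi_0}$ for all $s\ge0$.
\end{Prop}

\begin{proof}
Since $\A$ commutes with rotations, the two terms can be treated separately.

\step{Step 1. The radial part.} For radial functions, $\nabla\mathcal K\varphi=\ninf\nabla\varphi$. Differentiating \eqref{Adjoint} with respect to $\sigma$ and using $2\beta'=2+N$, we find that $g:=\bar\varphi\,'$ solves
\[
\partial_sg=2\sigma\,g''+(4-2\beta)\,g'-2\,g=\frac1{\sigma N}\,\big(2\sigma^2N\,g'\big)'-2\,g\,.
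\]
By \eqref{BL}, $\frac12\frac d{ds}\Var_{\nu_N}(g)\le-4\Var_{\nu_N}(g)$.

\step{Step 2. An identity for the non-radial part.} Let $\psi:=\varphi^\perp$. Since $\A x_i=-x_i$, we have $\frac12\frac d{ds}\int\psi^2\rho=\int\rho\,\psi\,\A\psi$. Let $\mathbf e:=\nabla G*(\rho\,\psi)$. Then $\nabla\cdot\mathbf e=-\rho\,\psi$ and, by symmetrization, $\int\rho\,\psi\,x\cdot\mathbf e=-\frac1{4\pi}(\int\rho\,\psi)^2=0$. As $\nabla\ninf=-\rho\,x$, this gives
\[
\int\rho\,\psi\,\mathcal K\psi=\int\ninf\,\nabla\psi\cdot\mathbf e=\int N\,\psi^2\rho\,.
\]
For the local terms, we integrate by parts twice and use $\sigma\,(V-k)\,\rho=\rho-N-N^2/2$ to get
\[
\int\rho\,\psi\,(\Delta\psi-k\,x\cdot\nabla\psi)=-\int|\nabla\psi|^2\rho-\int\big(\sigma\,(V-k)\,\rho\big)'\,\psi^2=-\int|\nabla\psi|^2\rho+\int(V-1-N)\,\psi^2\rho\,.
\]
Altogether,
\[
\frac12\,\frac d{ds}\int\psi^2\rho=-\int\psi^2\rho-\Q[\psi]\,,\quad\Q[\psi]:=\int\big(|\nabla\psi|^2-V\psi^2\big)\,\rho\,.
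\]

\step{Step 3. Angular modes.} It remains to show that $\Q[\psi]/\int\psi^2\rho$ is bounded from below by a constant larger than $1$. The form $\Q$ is diagonal in the Fourier decomposition with respect to the angle. If $H$ is a homogeneous harmonic polynomial of degree $\ell\ge1$, then $-\nabla\cdot(\rho\,\nabla H)=\ell\,V\rho\,H$. Therefore
\[
\Q[H\,g(\sigma)]=(\ell-1)\int V\,H^2g^2\rho\,dx+\int2\sigma\,|g'|^2H^2\rho\,dx\,.
\]
For $\ell=1$, the orthogonality to $x_1$ and $x_2$ means that $\int g\,d\nu_\rho=0$, and the quotient is at least $\lambda_\rho>1$ by \eqref{BL}. On the closed subspace of $H^1(\rho\,dx)$ spanned by the modes $\ell\ge2$, we have $\Q[\psi]\ge\int V\psi^2\rho>\int\psi^2\rho$ if $\psi\ne0$. The infimum of the quotient on this subspace is attained by compactness, so it is larger than $1$ as well.
\end{proof}

\subsection{Estimates in uniform norms}
Transferring a spectral gap from a Gaussian space to a larger space is the strategy of \cite{GW,EM}. We carry it out for the adjoint problem, where no weight is needed.

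\begin{Prop}\label{Prop:Linear}
For any $\varphi_0\in C_b^\infty$, the solution of \eqref{Duhamel} satisfies
\[
\|D^j\varphi(s)\|_\infty\le C\,e^{-js}\,\|\varphi_0\|_{C^3_b}\quad\forall\,s\ge0\,,\quad j=0,\,1,\,2\,.
\]
\end{Prop}

\begin{proof}
Let $[\varphi]$ be the H\"older seminorm of exponent $1/2$ of $D^2\varphi$, and $\langle x\rangle:=\sqrt{1+|x|^2}$.

\step{Step 1.} We claim that, for any $\eps>0$, there is $C_\eps$ such that
\begin{equation}\label{Ehrling}
\|\nabla\B\varphi\|_\infty\le\eps\,[\varphi]+C_\eps\,\sn\varphi\,.
\end{equation}
No term changes if an element of $E$ is added to $\varphi$, so we can assume that $\varphi$, $\nabla\varphi$ and $\Delta\varphi$ vanish at the origin. Since $|\nabla_xK_\varphi|\le C\,|x-y|^{-1}\sup_{[x,y]}|D^2\varphi|$ and $\int\frac{\langle x\rangle+\langle y\rangle}{|x-y|}\,\ninf(y)\,dy\le C$, we have $\|\nabla\B\varphi\|_\infty\le C\,\|\langle x\rangle^{-1}D^2\varphi\|_\infty$. If \eqref{Ehrling} were false, there would be a sequence with $\|\langle x\rangle^{-1}D^2\varphi_i\|_\infty=1$, $[\varphi_i]$ bounded and $\sn{\varphi_i}\to0$. Then $\langle x\rangle^{-1/2}D^2\varphi_i$ is bounded. By the Arzel\`a-Ascoli theorem, a subsequence converges in the norm $\|\langle x\rangle^{-1}D^2\cdot\|_\infty$. Its limit belongs to $E$, so it is zero by the normalization at the origin. This is a contradiction.

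\step{Step 2.} Let $\|\varphi_0\|_{C_b^3}=1$. Mehler's formula shows that $D^j\mathsf S_s=e^{-js}\,\mathsf S_sD^j$, $[\mathsf S_sg]\le e^{-5s/2}\,[g]$, and
\[
\|D^2\mathsf S_sg\|_\infty\le C\,e^{-2s}\,(1+s^{-1/2})\,\|\nabla g\|_\infty\,,\quad[\mathsf S_sg]\le C\,e^{-5s/2}\,(1+s^{-3/4})\,\|\nabla g\|_\infty\,.
\]
Let $\Lambda:=\sup_{s\le s_1}e^{\lambda s}\,[\varphi(s)]$, which is finite. Since $\lambda<5/2$, we deduce from \eqref{Duhamel}, \eqref{Ehrling} and Proposition~\ref{Prop:Gap} that $\Lambda\le C+C\,(\eps\,\Lambda+C_\eps)$. Thus $\Lambda\le C$ for all $s_1$, and $\|\nabla\B\varphi(s)\|_\infty\le C\,e^{-\lambda s}$. Since $\lambda>2$, the cases $j=1$ and $j=2$ follow from \eqref{Duhamel}. Finally $\|\B\varphi\|_\infty\le C\,\|D^2\varphi\|_\infty\le C\,e^{-2s}$, which gives the case $j=0$.
\end{proof}

\section{The large time behavior}\label{Sec:Large}

Let $n$ be given by \eqref{Scaling}, and set
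\[
w:=n-\ninf\,,\quad\dd(\tau):=\|w(\tau)\|_1\le2M\,,\quad\|w\|_*:=\sup\Big\{\int\varphi_0\,w\,:\,\varphi_0\in C_b^\infty,\ \|\varphi_0\|_{C_b^3}\le1\Big\}\,.
\]
By \eqref{Weak}, $\frac d{d\tau}\int\psi\,w=\int\A\psi\,w+\frac12\iint K_\psi\,w\otimes w$. We take for $\psi$ the solution of \eqref{Duhamel} run backwards from time $\tau$. If $\|\varphi_0\|_{C_b^3}\le1$ and $\tau'<\tau$, Proposition~\ref{Prop:Linear} gives
\begin{equation}\label{Duality}
\Big|\int\varphi_0\,w(\tau)-\int\varphi(\tau-\tau')\,w(\tau')\Big|\le C\int_{\tau'}^\tau e^{-2(\tau-s)}\,\dd(s)^2\,ds\,.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{Mono}
r^2\,\omega(r)\le2\,R^2\,\omega(R)\quad\text{if}\quad r\le R\,,
\end{equation}
which follows from $r\,|\int_{|x|\le r}x\,du_0|\le R\,|\int_{|x|\le R}x\,du_0|+\int_{r<|x|\le R}|x|^2\,du_0$.

\subsection{The upper bound in Theorem~\ref{Thm:Exact}}
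Here and in Section~\ref{Sec:Lower} we take $R_0=0$, so that $e^\tau=\sqrt{2t}$. Fix $\tau_1\in\R$ and let $\Omega:=e^{2\tau_1}\,\omega(e^{\tau_1})$. If $\Omega=0$, then $u_0=M\delta_0$ and $u=U$. We assume that $\Omega>0$ and prove that
\begin{equation}\label{Upper}
\dd(\tau)\le C\,\Omega\,e^{-2\tau}\quad\forall\,\tau\le\tau_1\,.
\end{equation}
By Lemma~\ref{Lem:Smooth} and interpolation, this implies the upper bound at $\tau=\tau_1$ for all $p$.

\step{Step 1. An integral inequality.} By Proposition~\ref{Prop:Linear}, the function $\psi(x):=\varphi(\tau-\tau',e^{\tau-\tau'}x)$ is bounded in $C_b^2$, uniformly in $\tau'$. With $t'=e^{2\tau'}/2$ we have
\[
\int\varphi(\tau-\tau')\,w(\tau')=\int\psi(e^{-\tau}x)\,(u-U)(t',x)\,dx\,.
\]
By \eqref{Weak}, this differs from $\int(\psi(e^{-\tau}x)-\psi(0))\,du_0$ by $O(t'e^{-2\tau})$. A Taylor expansion of $\psi$ in the unit ball bounds the last integral by $C\,\omega(e^\tau)$. Letting $\tau'\to-\infty$ in \eqref{Duality} and using \eqref{Mono}, we get
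\[
e^{2\tau}\,\|w(\tau)\|_*\le C\,Y(\tau)\quad\forall\,\tau\le\tau_1\,,\qquad Y(\tau):=\Omega+\int_{-\infty}^\tau e^{2s}\,\dd(s)^2\,ds\,.
\]
Mollification shows that $\|w\|_1\le\eps\,\|\nabla w\|_1+C_\eps\,\|w\|_*$ for any $\eps>0$. By Lemma~\ref{Lem:Smooth}, it follows that $e^{2\tau}\,\dd(\tau)\le\frac12\,e^{2(\tau-1)}\,\dd(\tau-1)+C\,Y(\tau)$. Since $Y$ is nondecreasing and $\dd$ is bounded, an iteration gives, for some $C_1=C_1(M)$,
\begin{equation}\label{Closed}
e^{2\tau}\,\dd(\tau)\le C_1\,Y(\tau)\quad\forall\,\tau\le\tau_1\,.
\end{equation}

\step{Step 2. Smallness.} There is $\delta=\delta(M)>0$ such that $\omega(e^\tau)\le\delta$ implies $\dd(\tau)\le1/(2C_1)$. Otherwise, after scaling, we find solutions $u_i$ whose data converge narrowly to $M\delta_0$ and such that $\|u_i(1/2)-U(1/2)\|_1>1/(2C_1)$. By \eqref{Weak} with $\psi=\psi_0(\cdot/L)$, they are tight, uniformly on bounded time intervals. By the bounds of Section~\ref{Sec:Uniform}, a subsequence converges in $C_{\rm loc}((0,\infty);W^{j,1}\cap W^{j,\infty})$ for all $j$. The limit is a solution, and its datum is $M\delta_0$ because $|\frac d{dt}\int\psi\,u_i|\le C\,\|D^2\psi\|_\infty$. It is equal to $U$ by \eqref{Explicit}, a contradiction.

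\step{Step 3. Conclusion.} Define $\tau_0$ by $2\,\Omega\,e^{-2\tau_0}=\delta$. For $\tau\le\tau_0$ we have $Y(\tau)\le\Omega+2M^2e^{2\tau_0}\le C\,\Omega$. For $\tau_0\le\tau\le\tau_1$ we have $\omega(e^\tau)\le\delta$ by \eqref{Mono}. Then $Y'=e^{2\tau}\,\dd^2\le Y/2$ by \eqref{Closed} and Step~2, so that $Y\le C\,\Omega\,e^{(\tau-\tau_0)/2}$. Using \eqref{Closed} again, we get
\[
Y'\le C_1^2\,e^{-2\tau}\,Y^2\le C\,\Omega\,e^{-(\tau-\tau_0)}\,.
\]
Hence $Y\le C\,\Omega$ on $(-\infty,\tau_1]$, and \eqref{Upper} follows from \eqref{Closed}.\qed

\subsection{The lower bound in Theorem~\ref{Thm:Exact}}\label{Sec:Lower}
We keep the same notation, and let $R:=e^{\tau_1}$, $t_1:=R^2/2$ and $z:=u-U$.

\step{Step 1. The negative part is localized.} By Kato's inequality,
\[
\partial_\tau w_-\le\Delta w_-+\nabla\cdot\big(w_-\,(x-\nabla c)\big)+\big|\nabla\cdot(\ninf\,\nabla G*w)\big|\,.
\]
Since $w_-\le\ninf$, we can test against $|x|^4$. As $\nabla c$ is bounded by Lemma~\ref{Lem:Bounds}, we obtain
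\[
\frac d{d\tau}\int|x|^4\,w_-\le\int\big(16\,|x|^2+C\,|x|^3-4\,|x|^4\big)\,w_-+C\,\dd\le-3\int|x|^4\,w_-+C\,\dd\,.
\]
We integrate from $-\infty$ and use \eqref{Upper} to get
\begin{equation}\label{Neg}
\int(1+|x|^4)\,w_-(\tau)\le C\,\Omega\,e^{-2\tau}\quad\forall\,\tau\le\tau_1\,.
\end{equation}
In the original variables, \eqref{Upper} and \eqref{Neg} imply that
\begin{equation}\label{Neg2}
\int|x|^2\,z_-(t)+\|z(t)\|_1\int|x|^2\,U(t)\le C\,\Omega\quad\forall\,t\le t_1\,.
\end{equation}

\step{Step 2. Truncated moments.} For $i=1$, $2$, fix $\psi_i\in C_c^\infty$ equal to $x_i$ in the unit ball, and recall that $\psi_0$ was defined in Section~\ref{Sec:Uniform}. Let $L:=\kappa R$ with $\kappa\ge1$, $\psi_i^L:=\psi_i(\cdot/L)$, and define $Z=(Z_0,Z_1,Z_2)$ by $Z_i(t):=\int\psi_i^L\,z(t)$. Then $Z_i(0)=\int\psi_i^L\,du_0$, so that $\omega(L)\le C\,|Z(0)|$. By \eqref{Weak},
\[
Z_i'=\int\Delta\psi_i^L\,z+\frac12\iint K_{\psi_i^L}\,(z\otimes z+2\,z\otimes U)\,.
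\]
The functions $\Delta\psi_i^L$ and $K_{\psi_i^L}$ are bounded by $C/L^2$, and they are constant on $B(0,L)$ and $B(0,L)^2$ respectively. These constants can be subtracted because $\int z=0$. Hence
\[
|Z'|\le\frac C{L^2}\Big(\int_{|x|>L}|z|+\|z\|_1\int_{|x|>L}U\Big)\le\frac C{L^2}\Big(|Z|+\frac\Omega{L^2}\Big)\quad\text{on}\quad(0,t_1]\,,
\]
where we have used $\int_{|x|>L}|z|\le Z_0+2\int\psi_0^L\,z_-$ and \eqref{Neg2}. By \eqref{Mono}, $\Omega/L^2\le2\,\omega(L)\le C\,|Z(0)|$. Gronwall's lemma, applied backwards from $t_1$, now gives
\[
|Z(0)|\le C\,|Z(t_1)|+C\,\kappa^{-2}\,|Z(0)|\,.
\]
We fix $\kappa=\kappa(M)$ large enough to absorb the last term, and conclude that
\[
\omega(R)\le2\,\kappa^2\,\omega(L)\le C\,|Z(t_1)|\le C\,\dd(\tau_1)\,.
\]
This is the lower bound for $p=1$.

\step{Step 3. Other exponents.} For any $r\ge1$, we deduce from \eqref{Neg} and H\"older's inequality that
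\[
\omega(R)\le C\,\dd(\tau_1)=2\,C\int w_-(\tau_1)\le C\,r^2\,\|w(\tau_1)\|_p+C\,r^{-4}\,\omega(R)\,.
\]
Taking $r=r(M)$ large completes the proof of Theorem~\ref{Thm:Exact}.\qed

\subsection{Proof of Theorem~\ref{Thm:L2}}
We now take $R_0=1$. Let
\[
f:=\frac w\ninf\,,\quad X(\tau):=\int f^2\,\ninf\,,\quad X_0:=X(0)\,,\quad\mu:=\Big|\int x\,n_0\Big|\,,\quad\eta(\tau):=\mu\,e^{-\tau}+\sqrt{X_0}\,e^{-2\tau}\,.
\]
We have to show that $X\le C\,\eta^2$.

\step{Step 1. Short times.} By Lemma~\ref{Lem:Bounds}, $n\le C\,\tilde n$, where $\partial_\tau\tilde n=\frac32\Delta\tilde n+\nabla\cdot(x\,\tilde n)$ and $\tilde n(0)=n_0$. If $n_0\in C_c^\infty$, then $g:=\tilde n/\sqrt{\ninf}$ has Gaussian decay and
\[
\frac12\,\frac d{d\tau}\int g^2=-\frac32\int|\nabla g|^2+\int\Big(1+\big(\tfrac38\,k^2-\tfrac12\,k\big)\,|x|^2\Big)\,g^2\le C\int g^2\,,
\]
because $k\to1$ at infinity. By density, the equation for $\tilde n$ defines a strongly continuous semigroup on $L^2(\ninf^{-1}dx)$. Hence $X(\tau)\le C\,e^{C\tau}\,(X_0+M)$, and $X(\tau)\to X_0$ as $\tau\to0$ by dominated convergence.

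Next we test the equation $\partial_\tau w=\nabla\cdot(\ninf\nabla f-n\,\nabla G*w)$ against $f$. This is justified with a cut-off, since $X$ is locally bounded. The Hardy-Littlewood-Sobolev inequality gives $\|\nabla G*w\|_4^2\le C\,\|w\|_{4/3}^2\le C\,X$, so that
\begin{equation}\label{Energy}
X'\le-\int|\nabla f|^2\,\ninf+\int(1+f)^2\,|\nabla G*w|^2\,\ninf\le-\int|\nabla f|^2\,\ninf+C\,\big(1+\|\nabla c\|_\infty^2\big)\,X\,.
\end{equation}
We claim that $X\le C\,X_0$ on $[0,1]$. This is already known if $X_0\ge1$. If $X_0\le1$, then $\|n\|_2\le C$ and $\|n\|_\infty\le C/\tau$ on $(0,1]$. Thus $\|\nabla c\|_\infty\le C\,(1+\|n\|_3)\le C\,\tau^{-1/3}$ is square integrable, and the claim follows from \eqref{Energy}.

\step{Step 2. Decay in the weak norm.} We have $\omega(R)\le\mu/R+2\,R^{-2}\int|x|^2\,n_0$ and $\int|x|^2\,n_0\le C\,(1+\sqrt{X_0})$. Since $\|U(t+1/2)-U(t)\|_1\le C/t$, Theorem~\ref{Thm:Exact} gives
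\[
\dd(\tau)\le C\,\big(\mu\,e^{-\tau}+(1+\sqrt{X_0})\,e^{-2\tau}\big)\quad\forall\,\tau\ge0\,.
\]
If $X_0\ge1$, this shows that $\|w\|_*\le\dd\le C\,\eta$. If $X_0\le1$, we also use the bound $\dd(\tau)\le C\sqrt{X_0}\,e^{-\tau}$, which follows from Theorem~\ref{Thm:Entropy} and Lemma~\ref{Lem:Compare}. Multiplying the two bounds, we get
\[
\int_0^\tau e^{-2(\tau-s)}\,\dd(s)^2\,ds\le C\sqrt{X_0}\,(\mu\,\tau+1)\,e^{-2\tau}\le C\,\eta(\tau)\,.
\]
Moreover $|\int\varphi(\tau)\,w(0)|\le\mu\,|\nabla\varphi(\tau,0)|+\|D^2\varphi(\tau)\|_\infty\int|x|^2\,|w(0)|\le C\,\eta(\tau)$ by Proposition~\ref{Prop:Linear}. By \eqref{Duality} with $\tau'=0$, we have $\|w\|_*\le C\,\eta$ in this case too.

\step{Step 3. Large times.} Since $H^1(\ninf\,dx)$ is compactly embedded in $L^2(\ninf\,dx)$, and since $f\mapsto\|f\,\ninf\|_*$ is a continuous norm on the latter space, Ehrling's lemma gives $X\le\eps\int|\nabla f|^2\,\ninf+C_\eps\,\|w\|_*^2$ for any $\eps>0$. For $\tau\ge1$ we have $\|\nabla c\|_\infty\le C$, so that \eqref{Energy} and Step~2 yield
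\[
X'\le-5\,X+C\,\eta^2\,.
\]
Together with $X\le C\,X_0$ on $[0,1]$, this proves that $X\le C\,\eta^2$.\qed

\section{Concluding remarks}

We end with what the method gives and what it leaves open.
\begin{enumerate}
\item The nonlocal term enters the evolution of $\HH$ only through $\int n\,P(n)$ and through the virial identity. The sharp decay then reduces to the convexity of $N^{-1/2}$, which holds for every subcritical mass.
\item The linearization of $\HH$ is the norm of $L^2(\rho^{-1}dx)$. In the dual norm the quadratic form of $\A$ is local, and this is what makes it possible to estimate the non-radial modes in Proposition~\ref{Prop:Gap}.
\item The constants of Theorem~\ref{Thm:Entropy} are explicit. Those of Theorems~\ref{Thm:L2} and~\ref{Thm:Exact} depend only on $M$, but they rely on compactness arguments, and we have not estimated them as $M\to8\pi$.
\item Theorem~\ref{Thm:Entropy} and Lemma~\ref{Lem:Compare} give $W_2(n(\tau),\ninf)^2\le2\,e^{-2\tau}\,\HH[n_0]$ without symmetry. We do not know whether $2\,\HH[n_0]$ can be replaced by $W_2(n_0,\ninf)^2$, as it can for radial data \cite{CC}.
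\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BM} J.~Bedrossian and N.~Masmoudi, \emph{Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with measure-valued initial data}, Arch. Ration. Mech. Anal., 214 (2014), pp.~717--801.
\bibitem{BKLN} P.~Biler, G.~Karch, P.~Lauren\c cot and T.~Nadzieja, \emph{The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane}, Math. Methods Appl. Sci., 29 (2006), pp.~1563--1583.
\bibitem{BCC} A.~Blanchet, E.A.~Carlen and J.A.~Carrillo, \emph{Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model}, J. Funct. Anal., 262 (2012), pp.~2142--2230.
\bibitem{BDEF} A.~Blanchet, J.~Dolbeault, M.~Escobedo and J.~Fern\'andez, \emph{Asymptotic behaviour for small mass in the two-dimensional parabolic-elliptic Keller-Segel model}, J. Math. Anal. Appl., 361 (2010), pp.~533--542.
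\bibitem{BDP} A.~Blanchet, J.~Dolbeault and B.~Perthame, \emph{Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations (2006), No.~44.
\bibitem{BCFGG} F.~Bolley, D.~Cordero-Erausquin, Y.~Fujita, I.~Gentil and A.~Guillin, \emph{New sharp Gagliardo-Nirenberg-Sobolev inequalities and an improved Borell-Brascamp-Lieb inequality}, arXiv:1702.03090.
\bibitem{BL} H.J.~Brascamp and E.H.~Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal., 22 (1976), pp.~366--389.
\bibitem{BC} F.~Buseghin and C.~Collot, \emph{Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system}, arXiv:2606.20870.
\bibitem{CC} V.~Calvez and J.A.~Carrillo, \emph{Refined asymptotics for the subcritical Keller-Segel system and related functional inequalities}, Proc. Amer. Math. Soc., 140 (2012), pp.~3515--3530.
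\bibitem{CD} J.F.~Campos and J.~Dolbeault, \emph{Asymptotic estimates for the parabolic-elliptic Keller-Segel model in the plane}, Comm. Partial Differential Equations, 39 (2014), pp.~806--841.
\bibitem{CGH} D.~Cordero-Erausquin, W.~Gangbo and C.~Houdr\'e, \emph{Inequalities for generalized entropy and optimal transportation}, Contemp. Math., 353 (2004), pp.~73--94.
\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math., 182 (2004), pp.~307--332.
\bibitem{EM} G.~Ega\~na Fern\'andez and S.~Mischler, \emph{Uniqueness and long time asymptotic for the Keller-Segel equation: the parabolic-elliptic case}, Arch. Ration. Mech. Anal., 220 (2016), pp.~1159--1194.
\bibitem{GS} T.~Gallay and V.~\v Sver\'ak, \emph{Arnold's variational principle and its application to the stability of planar vortices}, Anal. PDE, 17 (2024), pp.~681--722.
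\bibitem{GW} T.~Gallay and C.E.~Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier-Stokes equation}, Comm. Math. Phys., 255 (2005), pp.~97--129.
\bibitem{HY} C.-Y.~Hsieh and Y.~Yu, \emph{Long-time dynamics of classical Patlak-Keller-Segel equation}, arXiv:2009.01550.
\bibitem{Nagai} T.~Nagai, \emph{Convergence to self-similar solutions for a parabolic-elliptic system of drift-diffusion type in $\R^2$}, Adv. Differential Equations, 16 (2011), pp.~839--866.
\bibitem{Villani} C.~Villani, \emph{Topics in optimal transportation}, Grad. Stud. Math. 58, Amer. Math. Soc., 2003.
\bibitem{Wei} D.~Wei, \emph{Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation}, J. Funct. Anal., 274 (2018), pp.~388--401.
\end{thebibliography}

\end{document}
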